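\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PH}{\mathrm{PH}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sign}{sign}

\title{Deformations of partially hyperbolic surface endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a partially hyperbolic endomorphism of the $2$-torus can be deformed to its linearisation through partially hyperbolic maps if and only if it has no periodic centre annulus. Such a map has a constant unstable cone family in suitable smooth coordinates, and the space of these maps in a given homotopy class has the weak homotopy type of $\T^2$. We also determine the number of components of the space of partially hyperbolic endomorphisms in every homotopy class.

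\medskip
\noindent\textbf{Keywords:} Partial hyperbolicity, Non-invertible dynamics, Cone families.
\end{abstract}

\maketitle

\section{Introduction}

Partially hyperbolic surface endomorphisms have so far been compared with linear maps by means of leaf conjugacies. Hall and Hammerlindl \cite{HH22a} showed that this comparison is possible whenever the map has no periodic centre annulus. A leaf conjugacy is only a homeomorphism, and it does not tell us whether the map can be reached from its linear model without losing partial hyperbolicity. In this paper we show that it can, and that the absence of annuli is exactly the condition needed.

We begin with the definitions. A \emph{cone family} $\C$ on $\T^2$ assigns continuously to each point a closed double sector of tangent vectors, bounded by two distinct lines. Fix $1\le r\le\infty$. A $C^r$ local diffeomorphism $f:\T^2\to\T^2$ is a \emph{partially hyperbolic endomorphism} if there are a cone family $\C$ and constants $c>0$, $\mu>1$ such that
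\[
Df(w)\in\interior\C\quad\text{and}\quad \|Df^n w\|\ge c\mu^n\|w\|
\]
for all non-zero $w\in\C$ and $n\ge0$. We then call $\C$ an \emph{unstable cone family}. Diffeomorphisms are allowed. Such a map has a continuous invariant line field $E^c$ outside $\C$, the \emph{centre direction}, which is dominated by $\C$ and depends continuously on $f$ \cite[Section 2]{CP}. A \emph{centre circle} is an embedded $C^1$ circle tangent to $E^c$. A \emph{periodic centre annulus} is an open annulus $X\subset\T^2$ which satisfies $f^k(X)=X$ for some $k\geq1$, is bounded by one or two disjoint centre circles, and contains no smaller annulus of this kind.

The \emph{linearisation} of $f$ is the linear endomorphism $A$ homotopic to $f$. We write $\PH(A)$ for the space of partially hyperbolic endomorphisms with linearisation $A$, with the $C^r$ topology. A map is \emph{dynamically coherent} if it has an invariant foliation tangent to $E^c$. It is \emph{leaf conjugate} to $A$ if a homeomorphism carries this foliation to the centre foliation of $A$ and conjugates the two actions on leaves.

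The main theorem of \cite{HH22a}, which extends \cite{HH21}, states that a map without periodic centre annuli is dynamically coherent and leaf conjugate to its linearisation. Andersson and Ranter later excluded annuli under a lower bound on the Jacobian \cite{AR25} and under absolute partial hyperbolicity \cite{AR26}. They also observed that the proof in \cite{HH22a} gives unique integrability of $E^c$. Our main result keeps the hypothesis of \cite{HH22a} and strengthens the conclusion until it becomes equivalent to the hypothesis.

\begin{theorem}\label{A}
For a partially hyperbolic endomorphism $f$ of $\T^2$ with linearisation $A$, the following are equivalent:
\begin{enumerate}
\item $f$ has no periodic centre annulus;
\item $E^c$ is uniquely integrable;
\item $f$ is conjugate, by a $C^\infty$ diffeomorphism isotopic to the identity, to a map with a constant unstable cone family;
\item $f$ is joined to $A$ by a path of partially hyperbolic endomorphisms.
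\end{enumerate}
\end{theorem}

Here constant means invariant under translations. Coherence and leaf conjugacy follow quickly from (3), as we show in Lemma \ref{leaf}. Our proof does not use the theorem of \cite{HH22a}, and so it also reproves that theorem. The deformation can be carried out for a whole family of maps at once, which gives the following.

\begin{theorem}\label{B}
Suppose that the eigenvalues of $A$ have distinct moduli. The maps in $\PH(A)$ without periodic centre annuli form a single path component. The inclusion of the torus of affine maps $\{A+z:z\in\T^2\}$ into this component is a weak homotopy equivalence.
\end{theorem}

The closest earlier results concern invertible maps. Farrell and Gogolev \cite{FG} proved that the Anosov diffeomorphisms of $\T^2$ in a given homotopy class form a space homotopy equivalent to $\T^2$. Their proof uses structural stability and equilibrium states. Gourmelon and Potrie announced that a diffeomorphism of $\T^2$ which has a dominated splitting and is isotopic to a linear Anosov map is joined to that map through diffeomorphisms with dominated splittings; see \cite[Proposition 4.1]{Ham}. That statement does not require expansion along the path. Keeping domination and expansion at the same time is the main difficulty here.

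Maps with periodic centre annuli were constructed in \cite{HSW,HH21,HH22b}, following the example in \cite{RHRHU}. Theorem \ref{A} separates them from the linear map, and the next result separates them from one another.

\begin{theorem}\label{C}
The number of periodic centre annuli is locally constant on $\PH(A)$. It is unbounded if $A$ has integer eigenvalues which are not both $\pm1$.
\end{theorem}

\begin{corollary}\label{D}
If the eigenvalues of $A$ are irrational real numbers of distinct moduli, then $\PH(A)$ is path connected and weakly homotopy equivalent to $\T^2$. If they are integers, not both $\pm1$, then $\PH(A)$ has infinitely many components. In all other cases $\PH(A)$ is empty.
\end{corollary}

We do not obtain a complete invariant for the components whose maps have annuli.

The paper is organised as follows. In Section \ref{zones} we count periodic centre annuli using only the cone family. In Section \ref{forms} we show that, in their absence, there is an unstable cone family bounded by the kernels of two closed $1$-forms. In Section \ref{deform} we use these forms as coordinates and prove Theorems \ref{A} and \ref{B} by a convex interpolation. Section \ref{many} contains the examples needed for Theorem \ref{C}.

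\section{Barriers and zones}\label{zones}

In this section we put periodic centre annuli in bijection with objects which visibly persist under perturbation.

Let $f\in\PH(A)$ have unstable cone family $\C$. After a small change in $\C$, we assume that its two boundary line fields are smooth. The cone families $\C_n=Df^{-n}\C$ increase with $n$, and their complements shrink uniformly to $E^c$. The boundary of $\C_n$ is tangent to two foliations $\G_n^+$ and $\G_n^-$, where the sign records the side of $E^c$. These foliations are pairwise transverse. They are pulled back from smooth foliations, so their tangent fields are uniquely integrable. We also fix a cone family $\C'$ with $Df(\C)\subset\interior\C'$ and $\C'\subset\interior\C$.

A \emph{$\C$-curve} is an immersed $C^1$ curve tangent to $\C$. A \emph{barrier} is an embedded $C^1$ circle whose tangent lines lie outside $\C$. For instance, centre circles are barriers. By the Poincar\'e--Bendixson theorem, a closed curve transverse to a foliation is not null-homotopic. Hence barriers and closed $\C$-curves have a \emph{slope}, the rational line spanned by their homology class. For a rational slope $v$, let $Z_v$ be the cylinder $\R^2/(v\cap\Z^2)$. Closed curves of slope $v$ lift to closed curves in $Z_v$.

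\begin{lem}\label{basic}
There are $\delta,K>0$ with the following properties.
\begin{enumerate}
\item If $\gamma$ is a barrier of slope $v$, then $\C$ is orientable on $Z_v$, and a $\C$-curve in $Z_v$ crosses each lift of $\gamma$ at most once. In particular, closed $\C$-curves of slope $v$ miss $\gamma$.
\item If a $\C'$-curve misses a barrier $\gamma$ and extends for unit length on both sides of a point $p$, then $\operatorname{dist}(p,\gamma)>2\delta$.
\item If $J$ is a $\C$-curve in $\R^2$, or a lift to $Z_v$ of a barrier of slope $v$, then the unit neighbourhood of $J$ has area at least $K\operatorname{length}(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
A lift of $\gamma$ separates $Z_v$ and generates its fundamental group. Its two sides orient $\C$ along it, and therefore on all of $Z_v$. A $\C$-curve crosses the lift in one direction only, which gives (1). Item (2) holds because the angle between $\C'$ and the complement of $\C$ is bounded below.

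Item (3) is the length versus volume estimate of \cite[Section 2]{HH21}. In either case $J$ is uniformly transverse to a fixed smooth foliation. It meets each leaf at most once, by Poincar\'e--Bendixson in the first case and by (1) in the second. Short leaf segments through $J$ are then disjoint and sweep out the required area.
\end{proof}

The argument for (1) also shows that closed leaves of slope $v$ belonging to two of the foliations $\G_n^\pm$ are disjoint.

Call a rational slope $v$ \emph{active} if it is periodic under $A$ and is the slope of some barrier. For such $v$, let $O_v$ be the complement of the closure of the union of all barriers of slope $v$. A \emph{zone} of slope $v$ is a component of $O_v$ which contains a closed $\C$-curve. This curve necessarily has slope $v$. Note that zones depend only on $\C$ and $A$.

\begin{lem}\label{action}
The map $f$ sends each zone into a zone, and every map $C^1$-close to $f$ acts on zones in the same way. Every closed $\C$-curve of active slope has a forward image in a periodic zone, and each slope has finitely many periodic zones.
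\end{lem}

\begin{proof}
The preimage of a barrier of slope $Av$ is a union of barriers of slope $v$. Thus the orbit of an active slope $v$ consists of active slopes, and $f(O_v)\subset O_{Av}$. If $\sigma$ is a closed $\C$-curve of slope $v$, then $f(\sigma)$ is a closed $\C'$-curve. By Lemma \ref{basic}, its $\delta$-neighbourhood lies in a zone of slope $Av$. If $g$ is close to $f$, then $\C$ is an unstable cone family for $g$ and $g(\sigma)$ lies in the same zone. Finally, for each slope only finitely many zones contain a ball of radius $\delta$.
\end{proof}

\begin{lem}\label{annulus}
Each periodic zone lies in a periodic centre annulus $X$ of the same slope. No centre circle of that slope meets $X$, and $X$ contains no other periodic zone.
\end{lem}

\begin{proof}
Passing to an iterate, we assume that $f$ fixes the zone and its slope $v$. We work in $Z_v$, and call its ends left and right. The zone contains a closed $\C'$-curve. By taking a simple subloop and rounding the corner, we obtain an embedded essential circle $\sigma$ in the lifted zone which is tangent to $\interior\C$.

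Let $B_n$ be the union of the closed leaves of slope $v$ of $\G_n^+$ and $\G_n^-$. Then $f^{-1}(B_n)=B_{n+1}$. We use the following observation.
\begin{itemize}
\item[$(*)$] If $\gamma\subset Z_v$ is an embedded essential circle whose tangent lines lie outside $\C_n$, then some leaf of $B_n$ lies between $\sigma$ and $\gamma$.
\end{itemize}
Indeed, the two vector fields bounding one half of $\C_n$ cross $\gamma$ in the same direction and cross $\sigma$ in opposite directions. One of them therefore points into the annulus between these circles along its whole boundary, or out of it along its whole boundary. Poincar\'e--Bendixson gives a closed leaf. In particular $B_0$ is non-empty, and hence so is every $B_n$.

For $n\ge1$ the leaves of $B_n$ are barriers. Each lies between two consecutive translates of $\sigma$, so their lengths are uniformly bounded by Lemma \ref{basic}(3). By Arzel\`a--Ascoli, any sequence of such leaves with $n\to\infty$ converges, up to translations and a subsequence, to a closed curve tangent to $E^c$. The limit is embedded, since otherwise the approximating leaves would cross a short $\C$-curve twice. It lies strictly between two consecutive translates of $\sigma$, so it projects to a centre circle. Call these curves \emph{limit circles}. Their union in $\T^2$ is the closed set
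\[
\Lambda=\bigcap_{N}\overline{\bigcup_{n\ge N}B_n},
\]
which misses the zone and satisfies $f^{-1}(\Lambda)=\Lambda$.

The leaves of the sets $B_n$ are pairwise disjoint. Hence the limit circles are totally ordered from left to right, although they may touch. They form a compact family, so there is a nearest one on each side of $\sigma$. The open annulus between these two circles projects to a component $X$ of $\T^2\setminus\Lambda$ which contains the zone. As $f$ restricts to a covering map of $\T^2\setminus\Lambda$, we have $f(X)=X$.

We claim that the two boundary circles of $X$ are equal or disjoint in $\T^2$. Otherwise, two lifts of $X$ to $\R^2$ have boundary lines which meet without coinciding. These lines are periodic, so the region between them is a union of bigons of uniformly bounded diameter. A lift of $f^2$ preserves one of the two strips and each of its boundary lines. It then preserves the other strip, which is the only other lift of $X$ touching the given line. Thus it permutes the bigons. A $\C$-curve in a bigon then has iterates of unbounded length and bounded diameter, contradicting Lemma \ref{basic}(3).

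If $\gamma$ is a lifted centre circle of slope $v$, then $(*)$ applies to it for every $n$. Hence a limit circle lies weakly between $\sigma$ and $\gamma$, and $\gamma$ misses the lift of $X$. It follows that $X$ is minimal, and so it is a periodic centre annulus.

Finally, suppose that $X$ contains a second periodic zone, with corresponding circle $\sigma'$. We may assume that $f$ fixes this zone too, and we lift $f$ so that it preserves the lift of $X$. Some barrier $\gamma$ lies between $\sigma$ and $\sigma'$, since otherwise they would lie in the same zone. Then $f^{-n}(\gamma)$ also separates $\sigma$ from $\sigma'$, and its tangent lines lie outside $\C_n$. By $(*)$ there is a limit circle between $\sigma$ and $\sigma'$, which contradicts $X\cap\Lambda=\varnothing$.
\end{proof}

\begin{prop}\label{count}
Lemma \ref{annulus} gives a bijection from periodic zones to periodic centre annuli. Consequently, the number of periodic centre annuli is locally constant on $\PH(A)$.
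\end{prop}

\begin{proof}
It remains to prove surjectivity. Let $Y=f^k(Y)$ be a periodic centre annulus of slope $v$. Its boundary circles are barriers and $A^kv=v$, so $v$ is active. By iterating a short $\C$-curve we find arbitrarily long $\C'$-curves in $Y$. Away from their endpoints, they stay at distance at least $2\delta$ from $\partial Y$. Such a curve returns very close to itself in $Z_v$, where $\C$ is oriented. Since $\C'\subset\interior\C$, it can be closed up to a closed $\C$-curve in $Y$.

By Lemma \ref{action}, some image of this curve under a power of $f^k$ lies in a periodic zone. The annulus $X$ of that zone meets $Y$ and misses $\partial Y$. Thus $X\subset Y$, and $X=Y$ by minimality. Local constancy follows from Lemma \ref{action}.
\end{proof}

The first part of the next lemma is contained in \cite{HH22a} and \cite{AR26}. We include the short proof.

\begin{lem}\label{branch}
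Suppose that $f$ has a periodic centre annulus. Then all such annuli have the same slope, and this slope is an eigendirection of $A$ with an integer eigenvalue $a$, where $|a|\ge2$. Moreover, $E^c$ is not uniquely integrable.
\end{lem}

\begin{proof}
Two annuli of different slopes would intersect, and the components of the intersection would lift to uniformly bounded sets. Iterating a $\C$-curve in the intersection contradicts Lemma \ref{basic}(3). Since $f$ sends a periodic zone of slope $v$ into a periodic zone of slope $Av$, the common slope is an eigendirection. It is rational, so its eigenvalue $a$ is an integer.

Pass to an iterate with a lift $\tilde f$ preserving a lift $\tilde X\subset\R^2$ of an annulus $X$. If $y$ is a linear coordinate along this strip, then $y\circ\tilde f-ay$ is bounded on $\tilde X$. If $|a|=1$, the iterates of a $\C$-curve in $\tilde X$ have linearly growing diameter and exponentially growing length, contradicting Lemma \ref{basic}(3). Thus $|a|\ge2$.

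Suppose that $E^c$ is uniquely integrable. A complete centre curve through a point of $\tilde X$ then stays in $\tilde X$, and it is unbounded by Poincar\'e--Bendixson. It contains a compact arc $I$ whose $y$-extent is so large that the $y$-extent of $\tilde f^n(I)$ tends to infinity. Every point of $I$ is the midpoint of a $\C$-curve of fixed length in $\tilde X$. By Lemma \ref{basic}(2), for large $n$ the arc $\tilde f^n(I)$ is at distance at least $2\delta$ from $\partial\tilde X$. Hence a compact subset of $X$ contains arbitrarily long centre arcs, and so contains a complete centre curve. Poincar\'e--Bendixson gives a centre circle in $X$, contradicting Lemma \ref{annulus}.
\end{proof}

\section{Closed forms}\label{forms}

Throughout this section, $f$ has no periodic centre annulus. Our aim is to bound an unstable cone family by the kernels of two closed $1$-forms. As in \cite[Section 3]{HH22a}, we study foliations lying on either side of the centre direction. The passage from a foliation to a closed form is in the spirit of Sullivan \cite{Sul}.

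We use two classical facts about foliations of $\T^2$; see \cite[Chapter I]{HeHi}. A foliation without Reeb components is the suspension of a circle homeomorphism. A smooth foliation without closed leaves is topologically conjugate to a linear one, by the theorems of Kneser and Denjoy.

Let $k=1$ if $f$ preserves orientation, and let $k=2$ otherwise. Then $\G_k^\pm=f^{-k}\G_0^\pm$.

\begin{lem}\label{sector}
Each of the two sectors of $\interior\C_k\setminus\C$ contains, at every point, the kernel of a smooth closed $1$-form without zeros.
\end{lem}

\begin{proof}
Consider the sector between $\G_0^+$ and $\G_k^+$; the other is similar. Choose pairwise transverse foliations $\F_t$, for $0\le t\le1$, with $\F_0=\G_0^+$ and $\F_1=\G_k^+$. We take their tangent fields to vary continuously with $t$, and to be smooth and inside the sector for $0<t<1$.

Suppose that $\F_t$ has a closed leaf for every $0<t<1$. We claim that $\F_0$ and $\F_1$ have closed leaves of the same slope $v$. If some $\F_t$ has a Reeb component, then each of the other foliations enters it through both boundary leaves, and so has a closed leaf inside it. Otherwise every $\F_t$ is a suspension. Its asymptotic slope is then continuous in $t$, by continuity of the rotation number. Being rational on $(0,1)$, it is constant. This proves the claim.

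As $\F_1=f^{-k}\F_0$, we have $A^kv=v$. A closed leaf of $\F_1$ is a barrier, and a closed leaf of $\F_0$ is a closed $\C$-curve. Lemmas \ref{action} and \ref{annulus} give a periodic centre annulus, contrary to assumption.

Hence some smooth $\F_t$ is conjugate to a linear foliation. There is then a continuous function $P:\R^2\to\R$, the sum of a linear and a periodic function, which is constant on the leaves of $\F_t$ and strictly monotone across them. Let $Y_0,Y_1$ be unit vector fields tangent to $\F_0,\F_1$ along which $P$ increases. For small $\varepsilon$ and every $p$, the function $P$ is strictly increasing along all segments in the $\varepsilon$-ball about $p$ with direction $Y_0(p)$ or $Y_1(p)$. The convolution $P_\varepsilon$ of $P$ with a smooth bump function supported in the $\varepsilon$-ball therefore satisfies $dP_\varepsilon(Y_0)>0$ and $dP_\varepsilon(Y_1)>0$. So $\ker dP_\varepsilon$ lies in the same sector as $T\F_t$, and $dP_\varepsilon$ descends to $\T^2$.
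\end{proof}

In particular $\C$ is orientable. Choose one half $\C_+$ of it, and let $e^c$ be the unit vector field in $E^c$ such that $(e^c,e)$ is positively oriented for $e\in\C_+$. Let $T=\pm f^*$, with the sign chosen so that $\pm Df$ preserves $\C_+$.

A \emph{pair} consists of two continuous closed $1$-forms $(\alpha,\beta)$, both positive on the non-zero vectors of $\C_+$, with $\alpha(e^c)>0>\beta(e^c)$. Its \emph{image} is the pair
\[
(\alpha',\beta')=\begin{cases}(T\alpha,T\beta)&\text{if $f$ preserves orientation,}\\ (T\beta,T\alpha)&\text{if $f$ reverses orientation.}\end{cases}
\]
Given a unit vector $e\in\C_+$ and a form $\omega$ with $\omega(e)>0$, put $\rho(\omega)=\omega(e^c)/\omega(e)$. The smaller $|\rho(\omega)|$ is, the closer $\ker\omega$ is to $E^c$. We call a pair \emph{adapted} if, at every point and for every such $e$,
\[
\rho(\beta)<\rho(\beta')<0<\rho(\alpha')<\rho(\alpha).
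\]

\begin{lem}\label{adapted}
There is an adapted pair.
\end{lem}

\begin{proof}
Let $\omega$ be a form from Lemma \ref{sector}, positive on $\C_+$. Its kernel lies in $\C_k$, while $\ker T^k\omega$ lies outside $\C_k$ on the same side of $E^c$. Thus $|\rho(T^k\omega)|<|\rho(\omega)|$. If $k=1$, the forms from the two sectors make up an adapted pair.

If $k=2$, take the form with $\omega(e^c)>0$ and put
\[
\alpha=\omega+T^2\omega,\qquad \beta=T\omega+\tfrac12T^3\omega .
\]
We have $|\rho(T^{j+2}\omega)|<|\rho(T^j\omega)|$ for all $j\geq 0$. The value of $\rho$ on a sum is a weighted mean of its values on the summands. Hence $\rho(T\beta)<\rho(T^2\omega)<\rho(\alpha)$. Also $|\rho(T\alpha)|<|\rho(\beta)|$, since $T\alpha$ gives more weight to $T^3\omega$ than $\beta$ does.
\end{proof}

An adapted pair records domination. To record expansion as well, we sum along orbits, as in the usual construction of adapted metrics. The sum has to be switched on gradually in order to control its first term.

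\begin{prop}\label{sum}
There is an adapted pair $(\alpha,\beta)$ of smooth forms such that, at every point,
\[
\chi:=\alpha'+\beta'-\alpha-\beta
\]
is a linear combination of $\alpha'$ and $\beta$ with positive coefficients.
\end{prop}

\begin{proof}
Let $(\alpha_0,\beta_0)$ be an adapted pair, and let $(\alpha_j,\beta_j)$ be its $j$-th image. At any point, and for any unit vector $e\in\C_+$, define the positive numbers
\[
a_j=\alpha_j(e),\quad b_j=\beta_j(e),\quad c_j=\alpha_j(e^c),\quad d_j=-\beta_j(e^c).
\]
All estimates below are uniform in the point and in $e$. The numbers $a_j,b_j$ are comparable to $\|Df^je\|$, and $c_j,d_j$ are comparable to $\|Df^je^c\|$. By this, expansion and compactness, there are $K>1$ and $\theta<1$ such that for all $j$ and $N$,
\begin{gather}
K^{-1}\le \frac{c_j}{d_j}\le K,\qquad \sum_{j\le N}(a_j+b_j)\le K\min(a_N,b_N),\label{size}\\
\frac{c_{j+1}}{a_{j+1}}\le\theta\,\frac{c_j}{a_j},\qquad \frac{d_{j+1}}{b_{j+1}}\le\theta\,\frac{d_j}{b_j}.\label{margin}
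\end{gather}

Fix an integer $M>2K^2/(1-\theta)$ and put $t_j=\min(j/M,1)$. Write $u_j=(\alpha_j+\beta_j)/2$ and $w_j=(\alpha_j-\beta_j)/2$. For $N>M$, define
\[
\alpha=\sum_{j=0}^{N-1}(t_ju_j+w_j),\qquad \beta=\sum_{j=0}^{N-1}(t_ju_j-w_j).
\]
The image $(\alpha',\beta')$ is obtained by replacing $u_j,w_j$ with $u_{j+1},w_{j+1}$. With $\eta=\frac1M\sum_{j=1}^Mu_j$, telescoping gives
\begin{equation}\label{tele}
\alpha'-\alpha=\alpha_N-w_0-\eta,\qquad \beta'-\beta=\beta_N+w_0-\eta .
\end{equation}
Set $U=\alpha(e)$, $V=\beta(e)$, $C=\alpha(e^c)$ and $D=-\beta(e^c)$, and use primes for the image. Below, $o(1)$ refers to $N\to\infty$ with $M$ fixed.

For $0\le t\le1$ we have $(tu_j+w_j)(e^c)\ge c_j/2$ and $(w_j-tu_j)(e^c)\ge d_j/2$. Also $|u_j(e^c)|\le K\min(c_j,d_j)/2$. Hence $C,C',D,D'$ are positive and
\begin{equation}\label{eta}
|\eta(e^c)|\le \frac KM\min(C,C',D).
\end{equation}
The terms with $j\le M$ contribute a bounded amount to $U,U',V,V'$, whereas $a_N,b_N\to\infty$. So $(\alpha,\beta)$ is a pair for large $N$, and
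\[
U'-U=(1+o(1))a_N,\qquad V'-V=(1+o(1))b_N .
\]
By \eqref{size}, each of $U,U',V$ is at most $K\min(a_N,b_N)$. By \eqref{margin},
\[
C\ge\sum_{j=M}^{N-1}c_j\ge\frac{c_N}{\theta a_N}\sum_{j=M}^{N-1}a_j=(1+o(1))\frac{c_NU}{\theta a_N}.
\]
The same argument applies to $D$, and to $C'$ using the indices $M<j\le N$. We obtain
\begin{equation}\label{ends}
\begin{gathered}
\frac{c_N}{C}\le(\theta+o(1))\frac{a_N}{U},\qquad
\frac{d_N}{D}\le(\theta+o(1))\frac{b_N}{V},\\
\frac{c_N}{C'}\le(1+o(1))\frac{a_N}{U'}.
\end{gathered}
\end{equation}

Since $w_0(e^c)>0$, it follows from \eqref{tele}, \eqref{eta} and \eqref{ends} that for large $N$,
\[
\frac{C'-C}{C}\le\frac{c_N}{C}+\frac KM\le\Big(\theta+\frac{K^2}{M}+o(1)\Big)\frac{a_N}{U}<\frac{U'-U}{U}.
\]
Thus $C'/U'<C/U$. In the same way $D'/V'<D/V$, so the pair is adapted.

Next, $\chi=\alpha_N+\beta_N-2\eta$, and so $\chi(e)=(1+o(1))(a_N+b_N)$. As $2K^2/M<1$ and $a_N,b_N$ are comparable, for large $N$ we have
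\begin{align*}
\frac{\chi(e^c)}{C'}&\le\frac{c_N}{C'}+\frac{2K}{M}\le\frac{(1+o(1))a_N+(2K^2/M)b_N}{U'}<\frac{\chi(e)}{U'},\\
\frac{-\chi(e^c)}{D}&\le\frac{d_N}{D}+\frac{2K}{M}\le\frac{(\theta+o(1))b_N+(2K^2/M)a_N}{V}<\frac{\chi(e)}{V}.
\end{align*}
That is, $\chi(e)>0$ and $\rho(\beta)<\rho(\chi)<\rho(\alpha')$. This says that $\chi$ is a positive combination of $\beta$ and $\alpha'$.

All of these conditions are $C^0$-open in $(\alpha,\beta)$. Convolution with a bump function therefore replaces the pair by a smooth one.
\end{proof}

\section{Constant cones and deformations}\label{deform}

In this section we prove Theorems \ref{A} and \ref{B}. We first check that a constant cone family gives the conclusion of the theorem of Hall and Hammerlindl. The function $H$ below is that of Franks \cite{Fra}.

\begin{lem}\label{leaf}
Suppose that $f$ has a constant unstable cone family $\C$. Then the eigenvalues of $A$ have distinct moduli, $E^c$ is uniquely integrable, and $f$ is dynamically coherent and leaf conjugate to $A$.
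\end{lem}

\begin{proof}
The matrix $A$ is the mean of $Df$, so it maps $\C$ into its interior. By Perron--Frobenius it has eigenvalues $|\lambda^c|<|\lambda^u|$, with eigendirections outside and inside $\C$ respectively. As $\det A$ is a non-zero integer, $|\lambda^u|>1$. Let $\pi^c,\pi^u$ be the corresponding linear coordinates. For a lift $\tilde f$, the limit
\[
H=\lim_{n\to\infty}(\lambda^u)^{-n}\,\pi^u\circ\tilde f^n
\]
exists uniformly. It satisfies $H\circ\tilde f=\lambda^uH$, and $H-\pi^u$ is periodic.

Let $p,q$ be the endpoints of an arc, and put $z_n=\tilde f^n(q)-\tilde f^n(p)$. Then
\[
\pi^u(z_n)=(\lambda^u)^n\big(H(q)-H(p)\big)+O(1).
\]
If the arc is a $\C$-curve, then $|\pi^u(z_n)|$ is comparable to the length of its $n$-th image, and so $H(p)\ne H(q)$. If the arc is tangent to $E^c$, then $z_n$ lies outside $\C$. Hence $\pi^u(z_n)=O(|\pi^c(z_n)|)$. Since $\pi^c(z_{n+1})=\lambda^c\pi^c(z_n)+O(1)$, we have $\pi^c(z_n)=o(|\lambda^u|^n)$, and so $H(p)=H(q)$.

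Thus $H$ is strictly monotone on each line where $\pi^c$ is constant. The map $h$ defined by $\pi^u\circ h=H$ and $\pi^c\circ h=\pi^c$ is therefore a homeomorphism, and it descends to $\T^2$. A complete centre curve lies in a level set of $H$ and is mapped onto $\R$ by $\pi^c$, so it is the whole level set. This gives unique integrability, and $h$ is a leaf conjugacy.
\end{proof}

A straight line between $f$ and $A$ may pass through maps with critical points. We interpolate instead in mixed coordinates, one taken in the source and one in the target. This is the cross form familiar from the work of Shilnikov.

\begin{prop}\label{path}
Suppose that $f$ has no periodic centre annulus. There are a $C^\infty$ diffeomorphism $\psi$, fixing $0$ and homotopic to the identity, and a path $g_t$ in $\PH(A)$ such that $g_0=\psi f\psi^{-1}$ and $g_1$ is affine. The maps $g_t$ share a constant unstable cone family.
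\end{prop}

\begin{proof}
Take $(\alpha,\beta)$ from Proposition \ref{sum}. Define $\Phi=(x,y):\R^2\to\R^2$ by $dx=\alpha$, $dy=\beta$ and $\Phi(0)=0$. This is a local diffeomorphism, and it is the sum of a linear map $L$ and a periodic map. Since $\det L=\int_{\T^2}\alpha\wedge\beta\ne0$, the map $\Phi$ is proper, and hence a diffeomorphism. So $L^{-1}\Phi$ descends to a diffeomorphism $\psi$ of $\T^2$ which is homotopic to the identity.

Let $F=\Phi\tilde f\Phi^{-1}$. This is the sum of $LAL^{-1}$ and a map which is periodic under the lattice $\Gamma=L\Z^2$. Let $J$ be plus or minus the identity, or plus or minus the exchange of coordinates, chosen so that $(x',y')=JF(x,y)$ satisfies $dx'=\alpha'$ and $dy'=\beta'$. As the pair is adapted,
\[
dx'=p\,dx+q\,dy,\qquad dy'=m\,dx+n\,dy,
\]
where $p,q,m,n$ and $pn-qm$ are positive periodic functions.

Since $p$ is bounded below, $\Psi(x,y)=(x',y)$ is a diffeomorphism of $\R^2$. Its linear part is invertible and carries $\Gamma$ to a lattice $\Gamma'$. We may therefore write
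\[
x=\xi(x',y),\qquad y'=\zeta(x',y),
\]
where each of $\xi,\zeta$ is the sum of a linear function and a $\Gamma'$-periodic function. Their partial derivatives are
\[
\xi_1=\frac1p,\qquad \xi_2=-\frac qp,\qquad \zeta_1=\frac mp,\qquad \zeta_2=\frac{pn-qm}{p},
\]
and $\chi=(1+\zeta_1-\xi_1)\,dx'+(\zeta_2-\xi_2-1)\,dy$. The conclusions of Proposition \ref{sum} thus become
\begin{equation}\label{convex}
\xi_1,\ -\xi_2,\ \zeta_1,\ \zeta_2>0,\qquad 1+\zeta_1-\xi_1>0,\qquad \zeta_2-\xi_2-1>0 .
\end{equation}

Conversely, let $\xi,\zeta$ be any $C^r$ functions of this form, with the same linear parts, which satisfy \eqref{convex}. Then $(x',y)\mapsto(\xi,y)$ is a diffeomorphism, and so they define a map $F$ with the same equivariance as before. The derivative of $JF$ has entries
\[
p=1/\xi_1,\qquad q=-\xi_2/\xi_1,\qquad m=\zeta_1p,\qquad n=\zeta_1q+\zeta_2,
\]
which are positive, and it has determinant $\zeta_2p>0$. Hence $F$ is a local diffeomorphism which maps the cone $\{dx\,dy\ge0\}$ into its interior. The form $\chi$ is a positive combination of $dx'$ and $dy$, so it is positive on the non-zero vectors of the closed first quadrant. By periodicity, $|dx+dy|$ is uniformly expanded on the cone. Therefore $L^{-1}FL$ descends to an element of $\PH(A)$.

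The inequalities \eqref{convex} are affine in the derivatives of $\xi$ and $\zeta$. Let $\bar\xi,\bar\zeta$ be the affine functions obtained by replacing the periodic parts with their means. Averaging over $\R^2/\Gamma'$ shows that these also satisfy \eqref{convex}. Hence so do
\[
(1-t)\xi+t\bar\xi\quad\text{and}\quad(1-t)\zeta+t\bar\zeta
\]
for $0\le t\le1$. These functions define the path $g_t$. It is continuous in the $C^r$ topology, as composition and inversion of diffeomorphisms are.
\end{proof}

A different choice of $\tilde f$ only adds a constant to $(x',y')$, and leads to the same path on $\T^2$.

To undo the conjugation we use a theorem of Earle and Eells \cite{EE}, as is done in \cite{FG}. It states that the group of $C^\infty$ diffeomorphisms of $\T^2$ which fix $0$ and are homotopic to the identity is contractible.

\begin{proof}[Proof of Theorem \ref{A}]
Assume (1). Proposition \ref{path} and the theorem of Earle and Eells give (3). They also give (4): conjugate $f$ along an isotopy from the identity to $\psi$, follow the path $g_t$, and then move the translation part of $g_1$ to zero.

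Lemma \ref{leaf} shows that (3) implies (2), and Lemma \ref{branch} shows that (2) implies (1).

Finally, assume (4). Then $A$ is partially hyperbolic, so by domination its eigenvalues have distinct moduli. It therefore has a constant unstable cone family and no periodic centre annulus. By Proposition \ref{count}, the same count holds for $f$, which gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, the maps without annuli form the path component $\PH_0$ of $A$, and this contains the affine maps. Let $f_s$ be a continuous family in $\PH_0$, parametrised by a sphere. We check that each step of the construction can be made continuous in $s$.

\emph{Cone families.} Parametrise the tangent lines other than $E^c$ by the cotangent of their oriented angle with $E^c$. In this coordinate $Df_s$ acts by affine maps and a cone is a compact interval. Invariance is thus a convex condition on the endpoints of the intervals. Since one cone family serves for all nearby maps, a partition of unity in $s$ gives invariant cone families $\C_s$ which vary continuously. They are transverse to $E^c$, so they are unstable, with uniform constants. Convolution makes their boundaries smooth.

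\emph{Orientations.} The function $H$ from Lemma \ref{leaf} is defined for every $f_s$ by the same formula, with $\pi^u$ fixed. Up to an additive constant it depends continuously on $s$. By Theorem \ref{A} and Lemma \ref{leaf}, it is strictly monotone across the centre foliation. Choose the half of $\C_s$ along which $H$ increases. This choice is continuous in $s$.

\emph{Forms.} A form as in Lemma \ref{sector}, normalised to be positive on $\C_+$, is characterised by being positive on a boundary ray of $\C_+$ and negative on the corresponding ray for $\C_k$. This condition is convex in the form and open in $s$. A second partition of unity gives a continuous family of such forms. The constructions in Lemma \ref{adapted} and Proposition \ref{sum} are explicit. By compactness, the same $M$, $N$ and bump function work for all $s$.

Proposition \ref{path} now gives continuous families $\psi_s$ and $g_{t,s}$. By the theorem of Earle and Eells, the family $\psi_s$ can be contracted to the identity. Hence every map from a sphere to $\PH_0$ is freely homotopic to a map into the affine torus. This torus is aspherical, so $\pi_j(\PH_0)=0$ for $j\ge2$.

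The map $f\mapsto A+f(0)$ retracts $\PH_0$ onto the affine torus. Every element of $\pi_1(\PH_0)$ is conjugate to the class of an affine loop, so the retraction has trivial kernel on $\pi_1$. The inclusion is therefore a weak homotopy equivalence.
\end{proof}

\section{Maps with many periodic centre annuli}\label{many}

It remains to produce maps with arbitrarily many annuli. The examples are sheared skew products of the kind introduced in \cite{HH22b}, with many attracting circles.

\begin{proof}[Proof of Theorem \ref{C}]
The first statement is Proposition \ref{count}. For the second, a change of basis of $\Z^2$ puts $A$ in the form $A(x,y)=(bx,\,cx+ay)$ with $|a|\ge2$ and $b\neq0$.

Define a circle map $R$ by $R(x)=bx$ if $b\ne1$, and by $R(x)=x+\frac12$ if $b=1$. It has infinitely many periodic orbits of even period. Let $\Sigma$ be a finite union of at least two of them. Choose $\epsilon:\Sigma\to\{\pm1\}$ which takes both values and satisfies $\epsilon(Ri)=\sign(ab)\,\epsilon(i)$.

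Choose disjoint closed intervals $I_i$ about the points $i\in\Sigma$. Enlarge them to disjoint closed intervals $N_i$, with $I_i\subset\interior N_i$, and let $E$ be the complement of $N=\bigcup N_i$. Choose a smooth function $\varphi$ with $\varphi(x+1)=\varphi(x)+c$ such that
\[
|\varphi'|\le K\ \text{ everywhere},\qquad \phi:=\sign(a)\,\epsilon(i)\,\varphi'\ge1\ \text{ on }N_i .
\]
As $\epsilon$ takes both values, the integral of $\varphi'$ can be adjusted inside the intervals $I_i$. So $K$ can be taken independent of $E$.

Next choose a smooth covering map $g$ of the circle, of degree $b$, with
\[
g(N_i)\subset\interior I_{Ri},\qquad |g'|\le1\ \text{ on }I_i,\qquad |g'|\ge2|a|(K+1)\ \text{ on }E .
\]
This is possible once $E$ is short enough, because each component of $E$ has to be mapped across a gap between the fixed intervals $I_i$. The map
\[
f(x,y)=(g(x),\,ay+\varphi(x))
\]
is homotopic to $A$. It acts on slopes $s=dy/dx$ by $s\mapsto(as+\varphi')/g'$. Over $N_i$ we use the coordinate $z=\epsilon(i)s$, in which this action becomes
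\[
z\mapsto\frac{|a|z+\phi}{|g'|},\qquad 1\le\phi\le K .
\]

Let $\kappa=1/(2|a|)$. Consider the narrow cone $\{|s|\le\kappa\}$ and, over $I_i$, the wide cone of all directions except those with $-2K<z<-\kappa$. Take a cone family $\C$ with smooth boundary which is narrow outside the intervals $I_i$, wide over a neighbourhood of $g(N)$, and between the two elsewhere.

Over $E$, the narrow cone is mapped into the interior of the narrow cone. Over $N$, directions with $z\ge-\kappa$ are mapped to directions with $z$ positive and bounded away from zero. Over $I_i$, directions with $z\le-2K$ are mapped to directions with $z\le-3K$. The vertical is preserved. Hence $Df(\C)\subset\interior\C$.

Over $E$, the quantity $|dx|$ is multiplied by at least $2$. An orbit which enters $N$ stays there. From the next step onwards, $|dy|$ is comparable to the norm and is multiplied by $|a|+\phi/z\ge3/2$. Thus $\C$ is an unstable cone family and $f\in\PH(A)$.

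Vertical circles over $E$ are barriers. Each $I_i$ contains a periodic point of $g$, and the vertical circle over it is a periodic closed $\C$-curve. These circles are separated by barriers, so they lie in distinct periodic zones. By Proposition \ref{count}, $f$ has at least $|\Sigma|$ periodic centre annuli.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $f\in\PH(A)$. If $f$ has a periodic centre annulus, then by Lemma \ref{branch} the eigenvalues of $A$ are integers, not both $\pm1$. If it has none, then by Theorem \ref{A} and Lemma \ref{leaf} they are real with distinct moduli. This gives the last statement. It also shows that no annuli occur when the eigenvalues are irrational, so the first statement follows from Theorem \ref{B}. The second follows from Theorem \ref{C}.
\end{proof}

\end{document}
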